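\documentclass[aps, prd, onecolumn, 11pt, nofootinbib]{revtex4-1}
\usepackage{amsmath, amssymb}
\usepackage{slashed}

\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\eqs}[1]{Eqs.~(\ref{#1})}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Order and Critical Exponents of the Chiral Transition
in the self-consistent $1/N_c$ Expansion of the NJL Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The thermal chiral transition of the two-flavor Nambu-Jona-Lasinio (NJL) model
is studied analytically in the $\Phi$-derivable $1/N_c$ expansion, with the full
frequency and momentum dependence of the quark self-energy.
At next-to-leading order, a sum rule bounds the gap of the intermediate pion from
below. With a smooth regulator this excludes $O(4)$ scaling for every coupling
and every $N_c$, including $N_c=3$.
If the meson cutoff $\Lambda_M$ is small compared with $N_c$ times the quark
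cutoff, we construct the solutions near the transition and determine its order.
It is of second order, with exactly mean-field exponents, when $N_c\Lambda_M$
exceeds a threshold which we calculate. Below the threshold it is of first order,
so thermodynamic consistency does not guarantee a continuous transition.
The critical temperature is obtained through order $N_c^{-3/2}$.
Finally, every truncation at a finite order in $1/N_c$ is shown to have a
critical point with mean-field exponents when $N_c$ is sufficiently large.
\end{abstract}

\maketitle

\section{Introduction}

The restoration of chiral symmetry in hot QCD is driven by collective
fluctuations of long wavelength. For two massless flavors, a continuous
transition is expected to belong to the three-dimensional $O(4)$ universality
class~\cite{PW84}. The Nambu-Jona-Lasinio (NJL) model~\cite{NJL61} has the same
symmetry and generates the fluctuating modes as quark-antiquark states. It is
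therefore a natural place to ask whether an approximation formulated in terms of
quarks can describe the critical region.

The Hartree approximation ignores these modes and gives mean-field exponents.
When only the local part of the meson-loop correction is added to the gap
equation, the transition turns first order~\cite{FB96,Oer00}.
M\"uller, Buballa and Wambach~\cite{MBW10} solved the complete, nonlocal gap
equation of the $\Phi$-derivable theory~\cite{LW60,BK61,CJT74} at
next-to-leading order (NLO) in $1/N_c$. For one parameter set they found
numerically a second-order transition, which they connected with the
thermodynamic consistency of the scheme. They also observed that the mesons
inside the self-energy stay massive at $T_c$. They did not expect exact $O(4)$
behavior, but considered an improvement over mean-field exponents possible.
Their precision was not sufficient to decide this.

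Related theories point in different directions. The bosonic $\Phi$-derivable
$1/N$ expansion has a second-order transition with nonclassical
exponents~\cite{ABC04}. The bosonic Hartree approximation has no second-order
transition~\cite{BG77}, which was proved analytically in Ref.~\cite{RS11}. In the
bosonic two-loop approximation, Mark\'o, Reinosa and Sz\'ep~\cite{MRS} found
numerically a continuous transition with mean-field exponents and a variational
propagator which is massive at $T_c$. This is the closest analog of what we prove
below. Dyson-Schwinger studies of QCD with meson back-reaction find mean-field
scaling unless critical scaling of the meson properties is supplied as
input~\cite{FM11}. Existence theorems are known for the quark gap equation with a
prescribed kernel~\cite{Rob26}. We are not aware of an analytic determination of
the order or of the exponents for the scheme of Ref.~\cite{MBW10}, where the
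kernel is built from the solution and is nearly singular.

This article gives such a determination. The main step is to label the solutions
by the gap of the intermediate pion instead of the temperature. The equations
then become a contraction, uniformly in that gap, and the infrared-sensitive terms
can be summed in closed form. No ansatz for the dressing functions is needed.
All results refer to the approximation scheme at zero chemical potential.

Section~\ref{model} sets up the equations. In Sec.~\ref{mesons} we bound the
pion gap and exclude $O(4)$ scaling for arbitrary $N_c$. Section~\ref{order}
contains the main result, the criterion (\ref{criterion}) for the order of the
transition, together with the exponents and the critical temperature.
Higher orders in $1/N_c$ are treated in Sec.~\ref{higher}. The results and their
limitations are collected in Sec.~\ref{summary}.

\section{Model and gap equations}\label{model}

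The Lagrangian is
\begin{equation}
\mathcal{L}=\bar q(i\slashed\partial-m_0)q
+G\left[(\bar qq)^2+(\bar q i\gamma_5\vec\tau q)^2\right].
\end{equation}
We abbreviate $N=8N_c$ and $g=2GN$, so that $g$ is fixed in the $1/N_c$
expansion. Euclidean quark momenta are $k=(\omega_n,\vec k)$ with
$\omega_n=(2n+1)\pi T$, and meson momenta are $q=(2\pi lT,\vec q)$.
Modes with $l=0$ are called static. Loop integrals are denoted by
\begin{equation}
\int_k=T\sum_n\int_{|\vec k|<\Lambda}\frac{d^3k}{(2\pi)^3}\,,\qquad
\int_q=T\sum_l\int_{|\vec q|<\Lambda_M}\frac{d^3q}{(2\pi)^3}\,.
\end{equation}

Two regularizations are treated together by means of a function $f(|\vec k|)$.
The \emph{sharp regulator} has $f\equiv1$ and is the prescription of
Ref.~\cite{MBW10}. For the \emph{smooth regulator}, $f$ is smooth and
nonincreasing, with $f(0)=1$ and $f=0$ for $|\vec k|\ge\Lambda$.
Every quark leg of the interaction and of the mass term then carries a form
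factor $\sqrt f$, similar to Ref.~\cite{SBK94}, and the momentum transfer is
limited to $\Lambda_M$. Since this modifies the action itself, the resulting
equations are exactly $\Phi$-derivable.

In terms of the dressing functions $A$, $B$, $C$ of Ref.~\cite{MBW10} we write
\begin{equation}
S^{-1}=i\slashed V+B\,,\qquad
V=(\omega_nC,\vec kA)=k+fu(k)\,,\qquad B=fm\,[1+v(k)]\,.
\label{Sinv}
\end{equation}
The constant $m$ is the Hartree part of the mass. The four-vector $u$ and the
scalar $v$ describe the nonlocal self-energy. With
\begin{equation}
s=\frac{fV}{V^2+B^2}\,,\qquad P=\frac{f^2}{V^2+B^2}\,,\qquad h=P\,(1+v)
\end{equation}
one has $fS=-i\slashed s+mh$ and $s^2+m^2h^2=P$.
The intermediate mesons are given by the random-phase approximation (RPA) with
dressed quarks,
\begin{equation}
d_M(q)=\frac{1}{1/g-j_M(q)}\,,\qquad
j_{\pi,\sigma}(q)=\int_k\left[s(k_+)\cdot s(k_-)\pm m^2h(k_+)h(k_-)\right],
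\label{rpa}
\end{equation}
where $k_+=(\omega_{n+l},\vec k+\vec q/2)$ and $k_-=(\omega_n,\vec k-\vec q/2)$.
In the notation of Ref.~\cite{MBW10}, $J_M=Nj_M$ and $D_M=-d_M/N$.
Projecting the NLO gap equation of that reference on its Dirac components gives
\begin{align}
u(k)&=\frac1N\int_q\left[3d_\pi(q)+d_\sigma(q)\right]s(k-q)\,,\label{gapu}\\
v(k)&=\frac1N\int_q\left[3d_\pi(q)-d_\sigma(q)\right]h(k-q)\,,\label{gapv}\\
m&=m_0+gm\int_k h(k)\,.\label{gapm}
\end{align}
The sum in \eq{gapu} is taken symmetrically in the frequency of the internal
quark. The condensate is $\langle\bar qq\rangle=-(m-m_0)/2G$.
For $m=0$ the function $v$ drops out of the propagator, and \eq{gapv} only
describes the linear response to $m$.

We consider rotationally covariant solutions for which the time component of $u$
is odd in $\omega_n$, while $\vec u$ and $v$ are even. The norm $\|\cdot\|$ of
such functions is the supremum, over $n$ and $\vec k$, of the function and its
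first two $\vec k$-derivatives. A solution is called \emph{admissible} if
\begin{equation}
\|u\|,\|v\|<\infty\,,\qquad m\ge0\,,\qquad v\ge0\,,\qquad C\ge\tfrac12\,,\qquad
0<d_M<\infty\,,
\end{equation}
where the conditions on $v$ are omitted for $m=0$. The last condition excludes
tachyons. The condition on $C$ is weaker than the bound $C\ge1$ implied by a
Lehmann representation.

\section{Intermediate mesons for arbitrary $N_c$}\label{mesons}

No small parameter is used in this section.

\subsection{Sum rule for the pion gap}

We measure the gap of the intermediate pion by
\begin{equation}
r\equiv\frac1{d_\pi(0)}=\frac1g-\int_kP\,.
\label{rdef}
\end{equation}
For an admissible solution with $m>0$, division of \eq{gapm} by $gm$ yields the
sum rule
\begin{equation}
\frac{m_0}{gm}=r-R\,,\qquad R\equiv\int_kP\,v\,.
\label{sumrule}
\end{equation}
By \eq{gapv},
\begin{equation}
R=\frac1N\int_q(3d_\pi-d_\sigma)\,L(q)\,,\qquad L(q)=\int_kP(k)\,h(k-q)\,.
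\label{RL}
\end{equation}
It is known that the intermediate pion is massive because vertex corrections are
absent from \eq{rpa}~\cite{vHK02,Leu07}. The term $R$ is the exact size of this
defect, and it has a definite sign. Indeed, $h\ge P\ge0$ implies
$j_\sigma\le j_\pi$, and therefore $3d_\pi-d_\sigma\ge2d_\pi$.

For the smooth regulator the restriction $|\vec k|<\Lambda$ in \eq{rpa} has no
effect. Then $j_\pi(q)$ is the $L^2$ scalar product of the five-component function
$\hat s=(s,mh)$ with its translate by $q$. Hence $|j_\pi(q)|\le j_\pi(0)<1/g$, or
\begin{equation}
g/2\le d_\pi(q)\le1/r\,.
\label{dbounds}
\end{equation}
For the sharp regulator we assume the lower bound in this subsection.
It holds in particular if $J_\pi\ge0$.

Let $\bar P(\vec k)=(2\pi)^{-3}\theta(\Lambda-|\vec k|)\,T\sum_nP$. Then
\begin{equation}
R\ge\frac gN\int d^3k\,d^3k'\,\theta(\Lambda_M-|\vec k-\vec k'|)\,
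\bar P(\vec k)\bar P(\vec k')\,.
\end{equation}
Denote by $\Theta$ the indicator function of the ball of radius $\Lambda_M/2$ and
by $\mathcal V$ its volume. The step function is at least
$\Theta*\Theta/\mathcal V$, so the double integral is at least
$\mathcal V^{-1}\int(\Theta*\bar P)^2$. The function $\Theta*\bar P$ has integral
$\mathcal V\,(1/g-r)$. It is supported in a ball of volume $\mathcal V/\nu$, where
$\nu=(1+2\Lambda/\Lambda_M)^{-3}$. For $m_0\ge0$ the Cauchy-Schwarz inequality
therefore gives $gr\ge gR\ge(\nu/N)(1-gr)^2\ge(\nu/N)(1-2gr)$, that is,
\begin{equation}
1-2GJ_\pi(0)\;\ge\;\frac{1}{2+8N_c\,(1+2\Lambda/\Lambda_M)^3}\,.
\label{gapbound}
\end{equation}
\emph{This bound holds for every admissible solution with $m>0$, independently of
$T$, $G$ and $m_0\ge0$.} In particular, the gap does not close when the
condensate tends to zero.

\subsection{Absence of $O(4)$ scaling}\label{noO4}

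The physical susceptibility is the response of the solution to a source and
differs from $d_M$~\cite{vHK02,MBW10}. It does diverge at a continuous
transition, but \eq{gapbound} restricts the form of the divergence.

We take the smooth regulator and $m_0=0$. By a continuous transition we mean that
admissible solutions with $m>0$ converge uniformly, as $T\to T_c>0$, to an
admissible solution with $m=0$.

Write \eq{gapv} as $v=K(1+v)$, where $K$ is a positive integral operator on
bounded functions. Equation~(\ref{gapm}) gives $\int_kh=1/g$, so that
$v\le3/(Ngr)$ by \eq{dbounds}. By \eq{gapbound}, $v$ is thus bounded by a constant
$v_{\max}$. It follows that $K(1+v)\le\vartheta\,(1+v)$ with
$\vartheta=v_{\max}/(1+v_{\max})<1$. Positivity of $K$ then gives
\begin{equation}
\|K^n\|_{\infty}\le(1+v_{\max})\,\vartheta^n\,.
\label{Kn}
\end{equation}
Since $P\le4/\omega_n^2$ and $d_M$ stays bounded, $K$ converges in operator norm
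as $T\to T_c$. Therefore \eq{Kn} and the relation $g\int_kP\,(1-K)^{-1}1=1$ remain
valid at $T_c$, where $d_\pi=d_\sigma\equiv d$ is bounded.

Now apply at $T_c$ a static source $\delta m_0$ with small wave vector $\vec Q$.
It induces a self-energy $X\delta m$, multiplied by the form factors of the two
legs, where the matrix $X(k)$ commutes with $\gamma_5$. The polarization loop does
not change at first order, because its variation is the trace of an odd number of
Dirac matrices. The linearized gap equation is thus $X=1+K_QX$, with
\begin{equation}
(K_QX)(k)=\frac2N\int_qd(q)\,
\slashed s\!\left(k-q+\tfrac Q2\right)X(k-q)\,
\slashed s\!\left(k-q-\tfrac Q2\right).
\end{equation}
The Hartree term gives $\delta m_0=[1-g\Pi(Q)]\,\delta m$, where
\begin{equation}
\Pi(Q)=\frac14\int_k\mathrm{tr}\left[\slashed s\!\left(k+\tfrac Q2\right)X(k)\,
\slashed s\!\left(k-\tfrac Q2\right)\right].
\end{equation}
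The matrix norm of $\slashed s$ is $\sqrt P$. Hence $K_{Q=0}$ is dominated
pointwise by $K$, and $1-K_{Q=0}$ is invertible by \eq{Kn}. The function $s$ and
its first two derivatives are $O(1/|\omega_n|)$. Consequently $K_Q$, $X$ and $\Pi$
have first-order Taylor expansions in $\vec Q$ with remainders $O(Q^2)$.
The linear term of $\Pi$ vanishes by rotational symmetry, and $g\Pi(0)=1$.
The susceptibility $\chi\propto g\Pi/(1-g\Pi)$ therefore satisfies
\begin{equation}
\chi^{-1}(Q)=O(Q^2)\qquad\text{at }T=T_c\,.
\end{equation}
This is incompatible with $\chi\sim Q^{\eta-2}$ for any $\eta>0$, whereas the
$O(4)$ class has $\eta=0.0365(10)$~\cite{Has01}.
\emph{With the smooth regulator, a continuous transition of the NLO scheme is
never in the $O(4)$ class, whatever the values of $N_c$, $G$ and $\Lambda_M$.}

\section{Order of the phase transition}\label{order}

From now on we set $\Lambda=1$ and define
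\begin{equation}
\lambda=\Lambda_M/\Lambda\,,\qquad \eps=\lambda/N\,,\qquad y=m^2\,.
\end{equation}
We fix $g$, the regulator (sharp or smooth), and an arbitrary upper limit for
$\lambda$. Positive constants $c,c',\dots$ and the constants in $O(\cdot)$ depend
on these data only, and not on $N$ or $\lambda$. The small parameter is $\eps$.
This covers large $N_c$ at any meson cutoff, as well as $N_c=3$ at small meson
cutoff.

\subsection{The Hartree critical point}

Let $s_0=fk/k^2$ and $P_0=f^2/k^2$. We assume that $g$ is large enough for the
equation $\int_kP_0=1/g$ to have a solution $T_0>0$, the Hartree critical
temperature. At $T_0$ we define the positive numbers
\begin{equation}
a=-\frac{\partial}{\partial T}\int_kP_0
=\int_{|\vec k|<1}\frac{d^3k}{(2\pi)^3}\,
\frac{f^2}{4T_0^2\cosh^2(|\vec k|/2T_0)}\,,\qquad b=\int_kP_0^2\,.
\end{equation}
At this point the function $E(q)=j_\pi(0)-j_\pi(q)$ equals
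\begin{equation}
E_0(q)=\frac12\int_k\left[s_0(k_+)-s_0(k_-)\right]^2
+\int_k\left[P_0(k)-\tfrac12P_0(k_+)-\tfrac12P_0(k_-)\right].
\end{equation}
The second term is nonnegative: $\sum_nP_0$ is nonincreasing in $|\vec k|$, so its
integral over a unit ball is largest when the ball is centered at the origin.
For $q\ne0$ the vectors $k_\pm$ are almost nowhere parallel. The first term can
thus vanish only if both propagators vanish, in which case $E_0=1/g$.
For small static $q$ it equals
$\frac16\vec q^{\,2}\int_k\sum_i(\partial_is_0)^2+O(\vec q^{\,4})$.
Finally, $E_0\to1/g$ for $|l|\to\infty$. By compactness,
\begin{equation}
E_0\ge c\quad(l\neq0)\,,\qquad
E_0=z\,\vec q^{\,2}+O(\vec q^{\,4})\ \text{ and }\ E_0\ge c\,\vec q^{\,2}
\quad(l=0)\,,
\label{E0}
\end{equation}
which defines $z>0$. For the sharp regulator,
$z=\int_k[3/(4k^4)-\vec k^2/(3k^6)]$.

\subsection{Construction of the solutions}\label{construction}

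At fixed $T$, a small change of $u$ can change $d_\pi(0)$ by a large factor.
We therefore prescribe $r>0$ and $y\ge0$ and solve for $x=(u,v,T)$, regarding all
functions as functions of the Matsubara indices. The current mass is read off
afterwards from \eq{sumrule}. The meson propagators take the form
\begin{equation}
d_\pi=\frac1{r+E}\,,\qquad d_\sigma=\frac1{r+E+2yH}\,,\qquad
H(q)=\int_kh(k_+)h(k_-)\,.
\label{dr}
\end{equation}

Let $e=\|u\|+\|v\|+|T-T_0|+r+y$ be small. Because $k^2\ge\pi^2T^2$, we have
$V^2+B^2=k^2[1+O(e)]$, so that $s$, $P$ and $h$ are analytic in $(x,y)$.
The time component of $s$ is odd and $O(1/|\omega_n|)$. Its spatial components, as
well as $P$ and $h$, are $O((1+|\vec k|)/k^2)$, which is summable over $n$
uniformly in $\vec k$. The same estimates hold for two momentum derivatives and
for variations with respect to $(x,y)$.

For nonstatic modes it follows that $j_M=O(\varphi_l)$, where
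$\varphi_l=\ln(2+|l|)/(1+|l|)$. By \eq{E0}, $d_M$ is then a constant plus
$O(\varphi_l)$. The constant part gives a bounded frequency sum in \eq{gapu},
since the time component cancels by symmetry. The remainder gives a bounded sum
because $\varphi_l$ and $1/\omega_{n-l}$ are square summable in $l$.
Nonstatic modes thus contribute $O(\lambda^3/N)=O(\eps)$ to the right-hand sides
of \eqs{gapu} and (\ref{gapv}), and to their first variations.

For static modes, $j_\pi$, $H$ and $L$ are even in $\vec q$, and they and their
variations have two bounded $\vec q$-derivatives. Since $E(0)=0$ for all $(x,y)$,
\begin{equation}
E=E_0\,[1+O(e)]\,,\qquad
\delta E=O(\vec q^{\,2})\,(\|\delta x\|+|\delta y|)\,,\qquad
H,L=b+O(e+\vec q^{\,2})\,.
\label{static}
\end{equation}
Together with \eq{E0} this implies
\begin{equation}
d_\pi\le\frac c{r+\vec q^{\,2}}\,,\qquad
d_\sigma\le\frac c{r+y+\vec q^{\,2}}\,,\qquad
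|\delta d_M|\le c\,d_M\|\delta x\|\quad\text{at fixed }r,y\,.
\label{dstatic}
\end{equation}
As $N^{-1}\int_{|\vec q|<\lambda}d^3q/\vec q^{\,2}=4\pi\eps$, the static
contributions and their $x$-derivatives are $O(\eps)$ as well, uniformly in $r$
and $y$.

Since $a>0$, \eq{rdef} determines $T$ as an analytic function of $(u,v,r,y)$.
After inserting it, \eqs{gapu} and (\ref{gapv}) define a map on a ball
$\|u\|+\|v\|\le\zeta$ whose values and Lipschitz constant are $O(\eps)$.
Here $\zeta$ is a small fixed number. For $\eps$ below some $\eps_0>0$ this map is
a contraction. For every $0<r\le\zeta$ and $0\le y\le\zeta$ there is thus exactly
one solution in the ball. It is analytic in $(r,y)$ and admissible, and it obeys
\begin{equation}
\|u\|+\|v\|=O(\eps)\,,\qquad e=O(\eps+r+y)\,.
\end{equation}
This defines the two functions $T(r,y)$ and $R(r,y)$.

\subsection{Completeness for the smooth regulator}\label{complete}

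For the smooth regulator there are no further admissible solutions with $m_0=0$
and $T$ near $T_0$. To see this, note that $\sqrt{2E(q)}$ is the $L^2$ distance
between $\hat s$ and its translate by $q$. After $n_q=\lceil2/|\vec q|\rceil$ such
translations the supports no longer overlap, and the distance is
$\sqrt{2j_\pi(0)}$. The triangle inequality gives $E\ge j_\pi(0)/n_q^2$.
With $r>0$ and $r+j_\pi(0)=1/g$ we obtain the infrared bound
\begin{equation}
d_\sigma(q)\le d_\pi(q)\le g\left(1+2/|\vec q|\right)^2
\end{equation}
for every admissible solution.

The condition $C\ge\frac12$ gives $j_M=O(\varphi_l)$, so that
$d_M-g=gj_Md_M=O(\varphi_l/\vec q^{\,2})$. Equations~(\ref{gapu}) and
(\ref{gapv}) then yield $\sup|u|\le c\eps\,(1+\sup|u|)$, and likewise for $v$.
Both suprema are therefore $O(\eps)$. Differentiating the equations once, and then
twice, gives the same inequalities for the derivatives.

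It follows that $1/g-r=\int_kf^2/(k^2+yf^2)+O(\eps)$. In the chiral limit either
$y=0$ or $r=R=O(\eps)$. In both cases $r+y=O(\eps+|T-T_0|)$, so the solution
belongs to the family constructed above. For the sharp regulator, the uniqueness
statements below refer to solutions with $\|u\|+\|v\|$, $r$ and $y$ at most
$\zeta$.

\subsection{Variation of the solutions}

Although the self-energy is small, its derivatives with respect to $r$ and $y$
need not be. They involve the static integrals
\begin{equation}
p_M=\frac{bT}{N}\int_{|\vec q|<\lambda}\frac{d^3q}{(2\pi)^3}\,d_M^2(0,\vec q)\,,
\qquad 0<p_\sigma\le p_\pi\,.
\end{equation}
Consider a variation with $|\delta r|+|\delta y|=1$. By \eqs{dr}--(\ref{dstatic}),
the static propagators change by
\begin{equation}
\delta d_\pi=-d_\pi^2\,\delta r\,,\qquad
\delta d_\sigma=-d_\sigma^2\,(\delta r+2H\delta y)\,,
\end{equation}
up to terms $O(d_M)(1+\|\delta x\|)$. The gap equations give
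$\|\delta u\|+\|\delta v\|\le c\,p_\pi+c\,\eps\,(1+\|\delta x\|)$, and \eq{rdef}
gives $|\delta T|\le c\,(1+\|\delta u\|+\|\delta v\|)$. Hence
$\|\delta x\|=O(1+p_\pi)$.

In the terms containing $d_M^2$ we now replace $s(k-q)$, $h(k-q)$ and $H(q)$ by
their values at $q=0$. Terms linear in $\vec q$ average to zero. The error in the
supremum norm is therefore of order
$N^{-1}\int d^3q\,\vec q^{\,2}d_M^2=O(\eps)$. Writing $\simeq$ for equality up to
$O((\eps+r+y)(1+p_\pi))$, we find
\begin{align}
b\,\delta u&\simeq-\left[3p_\pi\delta r+p_\sigma(\delta r+2b\,\delta y)\right]s\,,
\\
b\,\delta v&\simeq-\left[3p_\pi\delta r-p_\sigma(\delta r+2b\,\delta y)\right]h\,.
\end{align}
At fixed $T$, $\delta P=-2P\,s\cdot\delta u-h^2\delta y-2yPh\,\delta v$.
The integrals $\int_kPs^2$, $\int_kPh$ and $\int_kh^2$ all equal $b+O(e)$.
Varying \eq{rdef} and $R=\int_kPv$ therefore gives
\begin{align}
a\,\delta T&\simeq(1+6p_\pi+2p_\sigma)\,\delta r-b\,(1-4p_\sigma)\,\delta y\,,
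\label{dT}\\
\delta(r-R)&\simeq(1+3p_\pi-p_\sigma)\,\delta r-2b\,p_\sigma\,\delta y\,.
\label{dR}
\end{align}
These relations do not require $p_M$ to be small. For small $\zeta$ and $\eps_0$
they show that $T$ and $r-R$ are strictly increasing in $r$.

\subsection{The broken branch}\label{branch}

In the chiral limit a solution with $m>0$ must satisfy $r=R(r,y)$.
The integrand of \eq{RL} is nonnegative, and $L\ge b/2$ for small static $q$, so
\begin{equation}
\frac{c\,\lambda^3}{N(r+\lambda^2)}\le R\le c'\eps\,.
\label{Rbounds}
\end{equation}
Thus $r-R$ is negative for $r\to0$ and positive for $r>c'\eps$. It has exactly one
zero $r(y)=O(\eps)$. The broken solutions form a single analytic curve
$T(y)\equiv T(r(y),y)$. We denote its endpoint by $r_c=r(0)$ and $T_c=T(0)$.

To estimate $p_\pi$ on this curve we introduce
\begin{equation}
\kappa=\frac{b\,T_0}{2\pi^2z^2N\Lambda_M}\,,\qquad
\xi^2=\frac r{z\lambda^2}\,,\qquad
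I_n(\xi)=\int_0^1\frac{t^2\,dt}{(t^2+\xi^2)^n}\,.
\label{kappa}
\end{equation}
Equation~(\ref{Rbounds}) gives $\xi^2(1+\xi^2)\ge c\kappa$, and \eq{dstatic} gives
$p_\pi\le c\kappa I_2(\xi)\le c'\kappa\min(\xi^{-1},\xi^{-4})$.
Treating $\xi\le1$ and $\xi\ge1$ separately, we obtain
\begin{equation}
p_\pi\le c\min(1,\sqrt\kappa)\,.
\label{pbound}
\end{equation}
In particular $p_\pi$ is bounded. Setting $\delta(r-R)=0$ in \eq{dR} and
inserting the result in \eq{dT} yields the slope of the curve,
\begin{equation}
\frac{dT}{dy}=-\frac ba\left[1-F(p_\pi,p_\sigma)+O(\eps+y)\right],\qquad
F(p_\pi,p_\sigma)=\frac{6p_\sigma(1+4p_\pi)}{1+3p_\pi-p_\sigma}\,.
\label{slope}
\end{equation}
Because $p_\sigma\le p_\pi$, we have $F\le12p_\sigma$ and $F\le F(p_\pi,p_\pi)$.
The latter is an equality at $y=0$. The function $F(p,p)$ is increasing and
equals one where $24p^2+4p=1$, that is, at
\begin{equation}
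p_*=\frac{\sqrt7-1}{12}\,.
\end{equation}

The sign of the slope is now immediate in two regions. First,
$d_\sigma^2\le c/(y\,\vec q^{\,2})$ gives $p_\sigma\le c\eps/y$. Hence
$F\le\frac12$ for $y\ge c_1\eps$, with a suitable constant $c_1$. Second,
\eq{pbound} gives $F\le\frac12$ if $\kappa$ is below a suitable constant
$\kappa_1$. In both regions $dT/dy<0$, provided that $\zeta$ and $\eps_0$ are small.

It remains to treat $y\le c_1\eps$ and $\kappa\ge\kappa_1$. Here $e=O(\eps)$, and
also $\lambda^2=\eps N\lambda=O(\eps)$. By \eqs{E0} and (\ref{static}) we may set
$E=z\vec q^{\,2}$ and $H=L=b$ for static modes, with relative errors $O(\eps)$.
The nonstatic part of $R$ is $O(\lambda^3/N)$. By \eq{Rbounds} this is a relative
error $O(r+\lambda^2)=O(\eps)$. The condition $r=R$ and the definition of $p_\pi$
become
\begin{equation}
\xi^2=\kappa\left[3I_1(\xi)-I_1(\xi_\sigma)\right][1+O(\eps)]\,,\qquad
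p_\pi=\kappa I_2(\xi)\,[1+O(\eps)]\,,
\end{equation}
where $\xi_\sigma^2=\xi^2+2by/(z\lambda^2)$. Thus
$\xi^2/I_1(\xi)\ge2\kappa\,[1+O(\eps)]$, with equality at $y=0$.

Let $\xi_\kappa$ be the solution of $\xi^2=2\kappa I_1(\xi)$. As functions of
$\ln\xi$, $\ln(\xi^2/I_1)$ has slope at least $2$, and $\ln I_2$ has slope between
$-4$ and $0$. Consequently
\begin{equation}
p_\pi\le p(\kappa)+O(\eps)\,,\qquad p(\kappa)\equiv\kappa I_2(\xi_\kappa)\,,
\label{pk}
\end{equation}
again with equality at $y=0$. Integrating the derivative of $t^3/(t^2+\xi^2)$
gives the identity $I_1+2\xi^2I_2=1/(1+\xi^2)$. It implies
\begin{equation}
\frac1{1+4p(\kappa)}=(1+\xi_\kappa^2)\,I_1(\xi_\kappa)
=\int_0^1dt\;t^2\,\frac{1+\xi_\kappa^2}{t^2+\xi_\kappa^2}\,.
\end{equation}
The last integral decreases from $1$ to $\frac13$ with nonzero derivative.
Hence $p(\kappa)$ increases from $0$ to $\frac12$ and crosses $p_*$ exactly once,
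with positive slope. Using $I_1=1-\xi\,\mathrm{arccot}\,\xi$, the crossing point is
given by
\begin{equation}
(1+\xi_*^2)\left(1-\xi_*\,\mathrm{arccot}\,\xi_*\right)=\sqrt7-2\,,\qquad
\kappa_*=\frac{\xi_*^2(1+\xi_*^2)}{2(\sqrt7-2)}\,,
\label{kstar}
\end{equation}
so that $\xi_*\approx0.337$ and $\kappa_*\approx0.098$.
Equations~(\ref{slope}) and (\ref{pk}) now give the following alternative.
For $\kappa<\kappa_*-c\eps$, $dT/dy$ is negative on the entire curve.
For $\kappa>\kappa_*+c\eps$, it is positive at $y=0$.

\subsection{The quark condensate}

The symmetric solutions are those with $y=0$. There is at most one at each
temperature, because $T(r,0)$ is increasing. By \eq{sumrule} its susceptibility
is $\partial m/\partial m_0=1/[g(r-R)]$, which is positive above $T_c$ and
negative below.

If $T(y)$ is decreasing, there is no broken solution above $T_c$. Below $T_c$
there is exactly one, and its condensate vanishes continuously at $T_c$.
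If instead $dT/dy>0$ at $y=0$, broken solutions with small $m$ exist only above
$T_c$. The condensate then cannot reach zero continuously upon heating.
We have thus proved the main result.
\emph{There are constants $\eps_0,c>0$ such that, for $\eps\le\eps_0$, the chiral
transition of the NLO scheme is}
\begin{equation}
\text{of second order if }\ \kappa<\kappa_*-c\eps\,,\qquad
\text{of first order if }\ \kappa>\kappa_*+c\eps\,.
\label{criterion}
\end{equation}
The slope at $y=0$ vanishes in between, which locates the tricritical points at
\begin{equation}
N_c\,\Lambda_M=\frac{b\,T_0}{16\pi^2\kappa_*z^2}\,[1+O(\eps)]\,.
\end{equation}
The number $\kappa_*$ does not depend on $g$ or on the quark regulator.

At any fixed $\Lambda_M$ the transition is therefore of second order for all
sufficiently large $N_c$. At any fixed $N_c$, including $N_c=3$, it is of first
order for all sufficiently small $\Lambda_M>0$. Since the smooth regulator is
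exactly $\Phi$-derivable, thermodynamic consistency does not determine the order.

To obtain the exponents, we invert $T(r,y)$ for $r$ near $(r_c,0)$.
Equation~(\ref{sumrule}) then becomes a convergent series in $T-T_c$ and $m^2$,
\begin{equation}
m_0=gm\left[\alpha_1(T-T_c)+\alpha_2m^2+\dots\right].
\label{eos}
\end{equation}
From \eqs{dT} and (\ref{dR}), with $p$ the common value of $p_\pi$ and $p_\sigma$
at $(r_c,0)$,
\begin{equation}
\alpha_1=a\,\frac{1+2p}{1+8p}+O(\eps)\,,\qquad
\alpha_2=b\,\frac{1-4p-24p^2}{1+8p}+O(\eps)\,.
\end{equation}
Both coefficients are positive in the second-order region. Hence
$\langle\bar qq\rangle\propto(T_c-T)^{1/2}$ in the chiral limit,
$\chi\propto|T-T_c|^{-1}$, and $\langle\bar qq\rangle\propto m_0^{1/3}$ at $T_c$.
\emph{The exponents are exactly}
\begin{equation}
\beta=\tfrac12\,,\qquad\gamma=1\,,\qquad\delta=3\,,
\label{exponents}
\end{equation}
\emph{without any correction in $1/N_c$.}

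\subsection{The critical temperature}

We now fix $\lambda$ and let $N$ grow. By \eq{Rbounds}, $r_c$ is of the exact
order $1/N$. Up to errors $O(N^{-2})$, we may evaluate the right-hand sides of
\eqs{gapu} and (\ref{gapv}) at $T_0$ with $s_0$, $P_0$ and $d_M=1/(r_c+E_0)$.
To the same accuracy, \eqs{rdef} and (\ref{sumrule}) read
$r_c=a(T_c-T_0)+2\int_kP_0\,s_0\cdot u=\int_kP_0v$. With
\begin{equation}
L_0(q)=\int_kP_0(k)P_0(k-q)\,,\qquad
Y_0(q)=\int_kP_0(k)\,s_0(k)\cdot s_0(k-q)
\end{equation}
this gives
\begin{equation}
r_c=\frac2N\int_q\frac{L_0}{r_c+E_0}+O(N^{-2})\,,\qquad
a(T_c-T_0)=\frac2N\int_q\frac{L_0-4Y_0}{r_c+E_0}+O(N^{-2})\,.
\end{equation}
For either numerator $W$, the static mode and \eq{E0} yield
\begin{equation}
\int_q\frac W{r+E_0}=\int_q\frac W{E_0}
-\frac{T_0\,W(0)}{4\pi z^{3/2}}\sqrt r+O(r)\,.
\end{equation}
Hence $r_c=r_1/N+O(N^{-3/2})$ with $r_1=2\int_qL_0/E_0$, which shows that the
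bound (\ref{gapbound}) has the correct dependence on $N_c$.
Using $L_0(0)=Y_0(0)=b$, we arrive at
\begin{equation}
T_c=T_0+\frac2{aN}\int_q\frac{L_0-4Y_0}{E_0}
+\frac{3\,b\,T_0\sqrt{r_1}}{2\pi a\,z^{3/2}}\,\frac1{N^{3/2}}+O(N^{-2})\,.
\label{Tc}
\end{equation}
The third term is strictly positive. The critical temperature of the
self-consistent scheme thus has no expansion in integer powers of $1/N_c$.

\section{Higher orders in $1/N_c$}\label{higher}

One may hope that further terms in $\Phi$ change the exponents. We show that
they do not when $N_c$ is large. In this section we use the smooth regulator and
truncate $\Phi$ at an arbitrary finite order beyond NLO. Constants may depend on
this order and on $\lambda$, which is kept fixed.

\subsection{Power counting}

After the bubble chains have been summed into $d_M$, finitely many graphs are
added to the right-hand sides of \eqs{gapu} and (\ref{gapv}).
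Equations~(\ref{gapm}), (\ref{rdef}) and (\ref{sumrule}) are unchanged, and the
rotational, isospin and discrete symmetries preserve the form (\ref{Sinv}).

Each new graph has one open quark line with $n_0\ge2$ meson vertices.
It has $n_L$ closed quark loops with $n_i\ge3$ vertices each, and
$n_M=\frac12(n_0+\sum_in_i)$ meson lines. If $n_L=0$, then $n_0\ge4$.
Regard the open line and the loops as the nodes of a graph whose edges are the
meson lines. This graph is connected and stays connected when any one edge is
removed. Otherwise the diagram for $\Phi$ would fall apart upon cutting the two
quark lines at one end of that edge.

We estimate these graphs for complex $u$, $v$, $r$ and $y$ in the domain
\begin{equation}
\|u\|+\|v\|\le\zeta\,,\qquad|r-r_c|\le r_c/2\,,\qquad|y|\le c_2/N\,,
\label{domain}
\end{equation}
where $r_c$ is the NLO value and $T$ is again determined by \eq{rdef}.
For small $c_2$ and $\zeta$, \eq{static} gives
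$\mathrm{Re}\,d_M^{-1}\ge c\,(N^{-1}+\vec q^{\,2})$ for static modes.
The NLO map of Sec.~\ref{construction} is therefore an analytic contraction on
this domain too.

The frequency sums are conveniently bounded by Fourier transformation in the
Matsubara indices, that is, in imaginary time. Each quark line $fS$ is a multiple
of $1/\omega_n$ plus an absolutely summable remainder. It is thus a bounded
function of time, as are its two momentum derivatives. It has compact support in
$\vec k$, and its scalar part is $O(|m|)=O(N^{-1/2})$.
Each meson line $d_M/N$ is a constant plus a square-summable sequence in $l$.
It is thus a measure in time, of total variation at most $c\,w(\vec q)/N$, where
\begin{equation}
w(\vec q)=\frac{\theta(\lambda-|\vec q|)}{N^{-1}+\vec q^{\,2}}\,,\qquad
\sup w=N\,,\qquad\int d^3q\,w=O(1)\,,\qquad\int d^3q\,w^2=O(N^{1/2})\,.
\end{equation}
Every vertex belongs to exactly one meson line, so the time integrals are bounded
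by the product of these total variations. Each closed loop gives a factor $O(N)$.
A loop with odd $n_i$ gives an extra factor $|m|$, since its Dirac trace vanishes
if only the vector parts of the propagators are kept.

For $n_L=0$ the graph is thus $O(N^{-n_0/2})=O(N^{-2})$.
For $n_L\ge1$ choose a spanning tree, which has $n_L$ edges, and take the momenta
of the other edges as integration variables. Bound all but one of the tree edges
by $\sup w$. Since removal of the last tree edge does not disconnect the graph, its
momentum contains an integration variable $\vec q$. For this variable we use
$\int d^3q\,w(\vec q)\,w(\vec q+\vec q\,')\le\int d^3q\,w^2$.
The remaining integrals are $O(1)$. If $n_{\rm odd}$ loops have odd $n_i$, the
resulting power of $N$ is
\begin{equation}
(n_L-n_M)+(n_L-1)+\frac12-\frac{n_{\rm odd}}2
=-\frac{n_0+1}2-\sum_i\left(\left\lceil\frac{n_i}2\right\rceil-2\right)
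\le-\frac{n_0+1}2\,.
\end{equation}
Derivatives with respect to the external momentum act only on the open line and
obey the same bound.

All new contributions to $u$ are therefore $O(N^{-3/2})$. Those to $mv$ are
$O(N^{-2})$. For $n_0\ge3$ this is the bound just derived. For $n_0=2$ the single
propagator on the open line must supply a further factor $m$.
By chiral symmetry, the contributions to $u$ are even in $m$ and those to $mv$ are
odd. We divide the latter by $m$ on the circle $|y|=c_2/N$ and apply the maximum
principle. The new terms in the equations for both $u$ and $v$ are then analytic
and $O(N^{-3/2})$ throughout the domain (\ref{domain}).

\subsection{The critical point}

By Cauchy's estimate, the new terms have Lipschitz constant $O(N^{-3/2})$ on the
ball of radius $\zeta/2$. The full map is thus still a contraction, and its fixed
point differs from the NLO one by $O(N^{-3/2})$. The same is true for the analytic
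functions $T(r,y)$ and $R(r,y)$.

The radii of the discs in $r$ and $y$ are of order $1/N$. On the discs of half the
size, Cauchy's estimate therefore shows that the first derivatives of $T$ and $R$
change only by $O(N^{-1/2})$. At NLO these derivatives are given, for real $r$ and
$y\ge0$, by \eqs{dT} and (\ref{dR}), with
$p_M\le cN^{-1}\int d^3q\,w^2=O(N^{-1/2})$.
It follows that $r-R(r,0)$ has a simple zero within $O(N^{-3/2})$ of $r_c$.
Around this zero \eq{eos} holds with
\begin{equation}
\alpha_1=a+O(N^{-1/2})\,,\qquad\alpha_2=b+O(N^{-1/2})\,.
\end{equation}
\emph{For every finite order of truncation and all sufficiently large $N_c$, the
scheme has a second-order critical point with the mean-field exponents}
(\ref{exponents}). Its temperature differs from \eq{Tc} by $O(N_c^{-3/2})$.

This result has a simple interpretation. Mean-field behavior can fail only when
$p_\pi\sim1/(N\sqrt r)$ is of order one, that is, for $r\lesssim N^{-2}$.
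This is the narrow critical region of large-$N$ fermion models identified in
Refs.~\cite{KSS98,CMP06}. At any finite order of the expansion, the gap of the
intermediate mesons stops at $r\sim N^{-1}$ and never reaches that region.

\section{Summary}\label{summary}

We have analyzed the nonlocal gap equations of the $\Phi$-derivable $1/N_c$
expansion of the NJL model near the thermal transition. At NLO the gap of the
intermediate pion obeys a sum rule and the lower bound (\ref{gapbound}). For the
smooth regulator this rules out $O(4)$ scaling at every $N_c$.

For small $\Lambda_M/(N_c\Lambda)$, the order of the transition is decided by the
single parameter $\kappa\propto T_0/(N_c\Lambda_M)$, whose tricritical value is
given by \eq{kstar}. This establishes at large $N_c$ the second-order transition
seen numerically in Ref.~\cite{MBW10}, shows that its exponents are exactly those
of mean-field theory, and gives its temperature, \eq{Tc}. It also shows that the
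same scheme has a first-order transition at small meson cutoff. At large $N_c$ the
mean-field critical point persists at every finite order of the expansion.

We have not computed $\eps_0$, nor the value of $N_c$ required in
Sec.~\ref{higher}, and the result of that section is local. In particular, our
analysis does not decide the order of the transition for the parameter set of
Ref.~\cite{MBW10}. Formally that set has $\kappa\approx0.3$, but its meson cutoff
is comparable to $\pi T_0$, so the corrections to the static expressions of
Sec.~\ref{branch} are not under control there. Finally, the results concern the
expansion and do not contradict $O(4)$ universality of the model itself. They
indicate that reaching it requires a resummation of the quark-meson vertex inside
the intermediate meson propagators.

\end{document}
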